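```latex
\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def \FF{\mathbb{F}}
\def \Fix{\mathrm{Fix}}
\def \Out{\mathrm{Out}}
\def \tr{\mathrm{tr}\,}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\baselineskip 22pt
\centerline{\bf CP SYMMETRY OF ORDER EIGHT}
\centerline{\bf FORCED BY A FINITE FLAVOR GROUP}
\medskip

The operation CP exchanges particles with antiparticles and reflects space.
Its violation was first seen in neutral K meson decays (Christenson {\it et
al.}, 1964), is needed to produce an excess of matter (Sakharov, 1967), and is
described by the complex couplings of Kobayashi and Maskawa (1973).  The survey
by Rosner (2001) leaves the origin of those couplings as an open problem.  One
proposed answer is that a finite symmetry relating the families of particles
may leave no room for CP.  The present article settles an open question about
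when this happens.  It exhibits a group of order 600 which allows CP, but only
through transformations of a kind for which no example was known.  For suitable
fields, CP must be applied eight times before it reduces to an element of the
group.

In 2009, Chen and Mahanthappa suggested that complex phases could come from
the Clebsch--Gordan coefficients of a finite {\it flavor group} $G$.
Holthausen, Lindner, and Schmidt (2013) and Feruglio, Hagedorn, and Ziegler
(2013) then worked out how CP must act in the presence of such a group.  Let
the fields $\phi$ transform in a unitary representation $\rho$ of $G$.  (Their
conjugates are not counted as separate fields.)  Apart from its action on space
and spin, CP is an antiunitary map $\Theta\phi = U\phi^*$, and consistency
requires
\begin{equation}
\Theta\,\rho(g)\,\Theta^{-1} = \rho(u(g)) \qquad (g \in G)
\end{equation}
for some automorphism $u$ of $G$.

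Chen, Fallbacher, Mahanthappa, Ratz, and Turlay's successors in this subject
have since distinguished physical CP from operations which merely resemble it.
The criterion, due to Chen, Fallbacher, Mahanthappa, Ratz, and Trautner (2014),
is that each multiplet must go to its own conjugate.  We call $\Theta$ {\it
proper} if it satisfies the slightly weaker condition of mixing only multiplets
of the same irreducible type.  By (1), this means that $\chi(u(g)) =
\chi(g)^*$ for every irreducible character $\chi$ present.  A proper $\Theta$
therefore exists for every choice of fields exactly when $G$ has a {\it
class-inverting} automorphism, one for which $u(g)$ is always conjugate to
$g^{-1}$.  A group without one violates CP in generic models.

An automorphism is {\it involutory} if its square is the identity, {\it inner}
if it is conjugation by a group element, and {\it outer} otherwise.  The
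automorphisms modulo the inner ones form the group $\Out(G)$.  Chen {\it et
al.} (2014) sorted flavor groups by testing their involutory automorphisms: a
group is of {\it type II} if one of these is class-inverting, and of the
CP-violating {\it type I} if none is.  They pointed out that this test would
fail for a group whose class-inverting automorphisms all have outer squares.
Their computer search up to order 150 (omitting some groups of order 128) found
no class-inverting automorphism with an outer square, and they left open
whether such groups exist (their Section 2.3 and footnote 5).  Chen and Ratz
(2019) reported that order two suffices in all known cases.

We show that such groups exist, that there are infinitely many, and that the
basic example is the only one in a large natural class.  The example is an old
group: it belongs to one of the exceptional near-fields of Zassenhaus (1935).
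Outer automorphisms which preserve all conjugacy classes, as $u^2$ must, go back
to Burnside (1913).  CP symmetries of orders four, eight, and sixteen have been
imposed on multi-Higgs models by Ivanov and Silva (2016) and Ivanov and Laletin
(2018).  What is new here is that a flavor group which allows CP for all fields
can exclude every order below eight.

To construct the group, let $V = \FF_5^2$ be the plane over the integers modulo
5, and set
\[
a = \begin{pmatrix} 2 & 0 \\ 0 & -2 \end{pmatrix}, \quad
b = \begin{pmatrix} 0 & 1 \\ -1 & 0 \end{pmatrix}, \quad
c = ab = \begin{pmatrix} 0 & 2 \\ 2 & 0 \end{pmatrix}, \quad
s = \begin{pmatrix} 2 & 0 \\ 0 & 1 \end{pmatrix}.
\]
The matrices $a$, $b$, $c$ anticommute and square to $-1$, so they generate a
quaternion group $Q$ of order eight.  Together with the sixteen matrices
$(\pm 1 \pm a \pm b \pm c)/2$, the elements of $Q$ form the {\it binary
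tetrahedral group} $H$ of order 24, also written $T'$ or SL(2,3).  All its
elements have determinant one.  The quotient $H/Q$ has order three and permutes
the pairs $\pm a$, $\pm b$, $\pm c$ cyclically.  Direct multiplication gives
\begin{equation}
s a s^{-1} = a, \quad s b s^{-1} = c, \quad s c s^{-1} = -b, \quad
s^2 = 2a, \quad s^4 = 1 .
\end{equation}
From now on $G$ denotes the group of the 600 maps $v \mapsto hv + w$ with $h$ in
$H$ and $w$ in $V$.
\medskip

\noindent
{\it Theorem 1.  The group $\Out(G)$ is cyclic of order four, and an
automorphism of $G$ is class-inverting exactly when its image generates
$\Out(G)$.  Thus $G$ has class-inverting automorphisms, but every one of them
has an outer square, and none is involutory.}
\medskip

The proof begins with the conjugacy classes.  Besides the identity, $H$ contains
$-1$, six elements of order four and trace 0, eight of order three and trace
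$-1$, and their eight negatives.  The elements of order four form one class.
The four subgroups of order three are conjugate, and each meets each nontrivial
coset of $Q$ once.  Hence a class of $H$ is specified by a trace and a coset of
$Q$.

For $h \ne 1$ one has $\det(1-h) = 2 - \tr h \ne 0$ modulo 5.  This has two
consequences.  First, no such $h$ fixes a nonzero vector, so the 24 elements of
$H$ permute the 24 nonzero vectors transitively.  The nontrivial translations
therefore form a single class of $G$.  Second, conjugation by translations
changes $w$ by an arbitrary vector $(1-h)w'$, so all elements with a given
linear part $h \ne 1$ are conjugate.  The remaining nontrivial classes of $G$
are thus the full preimages of the nontrivial classes of $H$.  In particular, the
center of $G$ is trivial.

Next come the automorphisms.  By (2), $s$ normalizes $Q$ and $H$.  Since $\det s
= 2$ has order four, $s$ and $H$ generate a group $N$ of order 96.  Only the four
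nonzero scalars commute with $Q$, and $Q$ has 24 automorphisms, so $N$ is the
whole normalizer of $Q$ among invertible matrices.  It is also the whole
normalizer of $H$, since $Q$ is characteristic in $H$.

Any automorphism of $G$ preserves $V$, the only subgroup of order 25.  It sends
$-1$ to an element of order two, and these are all conjugate.  After composition
with an inner automorphism it therefore fixes $-1$ and preserves the centralizer
$H$ of $-1$.  It is then conjugation by the matrix through which it acts on $V$,
and this matrix lies in $N$.  Hence the automorphisms of $G$ are the conjugations
by affine maps with linear part in $N$.  The inner ones are those with linear
part in $H$, so $\Out(G) = N/H$ is cyclic of order four, generated by $s$.

By the description of the classes, a matrix in $N$ is class-inverting on $G$
exactly when it is class-inverting on $H$.  Conjugation and inversion both
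preserve traces, so the condition is that the matrix invert $H/Q$.  By (2), $s$
exchanges two of the three pairs which $H/Q$ permutes cyclically.  Thus $s$ and
$s^3$ invert $H/Q$, while $1$ and $s^2$ do not.  This proves Theorem 1.

The test by involutory automorphisms would accordingly declare $G$ to be
CP-violating, although CP can be imposed for any choice of fields.  The way it
acts is also new.  For an involutory $u$, the map $\Theta$ squares to $\pm 1$ on
each irreducible multiplet (Chen {\it et al.}, 2014), so one can always arrange
$\Theta^4 = 1$.  For $G$ this is impossible.

Seven irreducible representations of $G$ come from $H$: the singlets ${\bf 1}$,
${\bf 1}'$, ${\bf 1}''$, the doublets ${\bf 2}$, ${\bf 2}'$, ${\bf 2}''$, and a
triplet.  The primed ones are complex.  The element $-1$ of $H$ acts as $-1$ on
the doublets and as $+1$ on the other four.  The eighth and last representation
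is a faithful real ${\bf 24}$, formed by the functions on $V$ whose values sum to
zero.
\medskip

\noindent
{\it Theorem 2.  For any fields transforming under $G$ there is a proper CP
transformation, sending each multiplet to its own conjugate, with $\Theta^8 = 1$.
Suppose that the fields include a ${\bf 24}$ and that the number of ${\bf 2}'$
multiplets is odd (for example, one or three).  Then, for every proper $\Theta$,
the power $\Theta^r$ can lie in $\rho(G)$ only if $r$ is a multiple of eight.}
\medskip

To prove the first statement, let $u_0$ be conjugation by $s$.  By Theorem 1,
each irreducible representation carries an antiunitary map $\Theta_0$ obeying (1)
with $u = u_0$.  On the ${\bf 24}$ we take $(\Theta_0 f)(v) = f(s^{-1}v)^*$, which
has order four.  On a representation of $H$, the relation $s^2 = 2a$ shows that
$\Theta_0^2$ induces conjugation by $a$.  By Schur's lemma, $\Theta_0^2 =
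\omega\rho(a)$ with $|\omega| = 1$.  The antilinear map $\Theta_0$ commutes with
its own square, and with $\rho(a)$ because $u_0(a) = a$.  Hence $\omega$ is real,
and
\begin{equation}
\Theta_0^4 = \rho(a^2) = \rho(-1) .
\end{equation}
Thus $\Theta_0^4$ is $-1$ on doublets and $+1$ on all other multiplets.  The
direct sum of the maps $\Theta_0$ has the required properties.

For the second statement, let $\Theta$ be proper.  Its automorphism $u$ carries
the character of ${\bf 2}'$ to its complex conjugate, whereas even powers of $u_0$
fix all characters.  So the image of $u$ generates $\Out(G)$.  Multiplying
$\Theta$ by an element of $\rho(G)$, or inverting it, does not change which powers
lie in $\rho(G)$.  We may therefore assume $u = u_0$.

Suppose that $\Theta^r$ lies in $\rho(G)$.  Since $\rho$ is faithful, $u_0^r$ is
inner, and so four divides $r$.  Then $u_0^r$ is the identity and $\Theta^r$
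commutes with $\rho(G)$.  The center of $G$ is trivial, so $\Theta^r = 1$.  On the
$n$ copies of ${\bf 2}'$, Schur's lemma gives $\Theta = \Theta_0 \otimes \theta$,
where $\theta$ is an antiunitary map of $\mathbb{C}^n$.  If $r/4$ were odd, (3)
would give $\theta^r = -1$, with determinant $(-1)^n = -1$.  But $\theta^2$ has
the form $WW^*$ with $W$ unitary and the star denoting complex conjugation, so its
determinant is $+1$.  Hence eight divides $r$, and Theorem 2 is proved.

The effect on couplings can be seen with a real scalar ${\bf 24}$.  Write it as
$f(v) = \sum_k f_k\, e^{2\pi i kv/5}$, with $k$ running over the nonzero row
vectors.  Translation invariance allows the cubic terms $f_k f_{k'} f_{k''}$ with
$k + k' + k'' = 0$, and each $H$-orbit of such triples has one real coupling.  The
24 triples $\{k,k,3k\}$ form one orbit.  There are 80 triples of non-proportional
vectors.  Of these, 32 have the form $\{k,kt,kt^2\}$ with $t$ of order three, and
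they form four orbits.  The other 48 have trivial stabilizer and form two orbits.

The matrix $s$ reverses the sign of the invariant $\det(k,k')^2 = \pm 1$, so it
exchanges the last two orbits.  The scalar $2$, which lies in $s^2H$, fixes none
of the four short orbits.  Otherwise $2k = \pm kt^j$ for some $j$, which is
impossible because $t$ has no eigenvalue modulo 5.  Hence $s$ permutes these four
orbits cyclically.  Invariance under $\Theta_0$ thus reduces seven couplings to
three, by setting one group of four equal and one pair equal.  CP acts on the
couplings themselves with order four.

Infinitely many further examples follow from this one.  Let $G_n$ be the {\it
wreath product} made from $n$ copies of $G$ and all permutations of the copies.
\medskip

\noindent
{\it Theorem 3.  For every $n \ge 1$ the group $G_n$ has a class-inverting
automorphism, and each such automorphism has order divisible by four in
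$\Out(G_n)$.}
\medskip

The class of an element of $G_n$ is specified by listing, for each cycle of its
permutation, the length of the cycle and the $G$-class of the product of the
entries around it.  Inversion keeps the lengths and inverts these classes.
Applying $u_0$ to every entry does the same, so this automorphism is
class-inverting.

Conversely, a class-inverting automorphism preserves every normal subgroup, in
particular $V^n$ and $G^n$.  It acts on $V^n$ by a linear map $\sigma$ which
normalizes both $H^n$ and the linear part $H_n$ of $G_n$.  The $n$ copies of $V$
are inequivalent irreducible representations of $H^n$, so $\sigma$ permutes them.
After composing with an inner automorphism, we may take $\sigma$ block diagonal,
with blocks $\sigma_1, \ldots, \sigma_n$ in $N$.  Conjugating a transposition by
$\sigma$ shows that $\sigma_i\sigma_j^{-1}$ lies in $H$, so all blocks have the
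same determinant $\delta$.  Multiplying the images of all entries in $H/Q$ defines
a homomorphism from $G_n$ to $H/Q$, which the automorphism must invert.  Hence
$\sigma_1$ inverts $H/Q$, and $\delta = \pm 2$.  If the $r$th power of the
automorphism is inner, then $\sigma^r$ lies in $H_n$.  This gives $\delta^r = 1$
modulo 5, so four divides $r$, proving Theorem 3.

The group $G$ is nevertheless exceptional.  Let $A$ be a nonzero finite abelian
group, and let $K$ be a nontrivial group of automorphisms of $A$ in which only the
identity fixes a nonzero element.  The semidirect product $F = A \rtimes K$ is
called a {\it Frobenius group with abelian kernel}.  This class contains $G$ and
many familiar flavor groups, among them $S_3$, $A_4$, $T_7$, $\Sigma(72)$, and
$\Delta(3n^2)$ for $n$ prime to three.
\medskip

\noindent
{\it Theorem 4.  If a Frobenius group with abelian kernel has a class-inverting
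automorphism, then either it has an involutory one or it is isomorphic to $G$.}
\medskip

The proof uses the following classical facts (Zassenhaus, 1935; Gorenstein, 1968;
Passman, 1968).  The Sylow subgroups of $K$ are cyclic or generalized quaternion.
If $K$ is not solvable, it has a normal subgroup SL(2,5).  A finite group whose
Sylow subgroups are all cyclic has a cyclic commutator subgroup.  In a finite
solvable group the {\it Fitting subgroup} (the largest nilpotent normal subgroup)
contains its own centralizer.  Finally, the automorphism groups of $Q$ and SL(2,5)
are $S_4$ and $S_5$, the inner automorphisms form the four-group and $A_5$, and the
outer automorphisms of SL(2,5) exchange its two classes of elements of order five.
The counting of fixed subgroups below is in the spirit of Passman's (1967) study of
groups whose nonzero orbits all have the same size.

The orders of $A$ and $K$ are coprime, so $A$ is characteristic in $F$ and all its
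complements are conjugate.  Up to inner automorphisms, an automorphism of $F$ is
therefore conjugation by an automorphism of $A$ which normalizes $K$.  Write the
latter as $-x$.  As before, the classes of $F$ are the $K$-orbits in $A$ and the
preimages of the nontrivial classes of $K$.  Thus $-x$ is class-inverting exactly
when $x$ preserves every $K$-orbit in $A$ and is class-inverting on $K$.  Call such
an $x$ {\it admissible}.  Its odd powers are admissible, as are all elements of
$Kx$.  We may therefore suppose that the order $m$ of $x$ modulo $K$ is a power of
two.

For each nonzero $v$ in $A$, some element $x_v$ of $Kx$ fixes $v$.  The stabilizer
of $v$ in the group generated by $K$ and $x$ meets $K$ trivially.  It is therefore
cyclic of order $m$, generated by $x_v$.  If $m \le 2$, then $-x_v$ gives an
involutory class-inverting automorphism, and we are done.  Assume from now on that
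$m \ge 4$.

Let $Y$ be the set of the involutions $y_v = x_v^{m/2}$.  It is invariant under
conjugation by $K$ and lies in a single coset of $K$, different from $K$ itself.
Every nonzero $v$ is fixed by exactly one member of $Y$, since its stabilizer has
only one involution.  The fixed subgroups $\Fix(y)$ are proper and cover $A$.  No
group is the union of two proper subgroups, so $|Y| \ge 3$.

Now let $C$ be any cyclic normal subgroup of $K$.  The admissible element $x_v$ acts
on $C$ as inversion followed by conjugation by an element of $K$.  The automorphisms
of $C$ commute with one another, while $x_v$ conjugates each $h$ in $K$ into the
class of $h^{-1}$.  Hence $h$ and $h^{-1}$ act on $C$ in the same way, and
\begin{equation}
\text{$C$ is centralized by all squares in $K$ and by all $y$ in $Y$.}
\end{equation}
(For the second assertion, $x_v^2$ acts on $C$ as a square in $K$ does, and $y_v$ is
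a power of $x_v^2$.)  It follows that $C$ cannot be its own centralizer in $K$.  If it
were, any two members of $Y$ would satisfy $y' = gy$ with $g$ in $C$.  Then $g^2 = 1$,
and so $|Y| \le 2$.

This forces $K$ to have a normal subgroup $E$ of one of two kinds.  Either $E$ is
SL(2,5), or $E$ is a quaternion group of order eight whose three subgroups of order
four are permuted transitively by $K$.  Suppose that neither holds.  Then $K$ is
solvable, and its Fitting subgroup is $P \times D$, where $P$ is cyclic or generalized
quaternion of 2-power order and $D$ is cyclic of odd order.  The group $P$ contains a
cyclic subgroup $P_0$ of index at most two which is normal in $K$ and is its own
centralizer in $P$.  Put $C = P_0 \times D$.  The centralizer of $C$ in $K$ is normal in
$K$, so its Fitting subgroup is its intersection with $P \times D$, namely $C$.  As it
centralizes this Fitting subgroup, it equals $C$.  That has just been excluded.

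An involution $h$ in $K$ fixes $v + hv$ for every $v$, and so equals $-1$.  Thus $-1$
lies in $E$, and $|A|$ is odd.  Let $L$ be the centralizer of $E$ in $K$.  In a
generalized quaternion group, the centralizer of a quaternion subgroup of order eight
has order two.  Hence $\{\pm 1\}$ is a central Sylow 2-subgroup of $L$, and $L =
\{\pm 1\} \times L_0$ with $L_0$ of odd order and normal in $K$.  The commutator subgroup
of $L_0$ is cyclic and normal in $K$.  Every element of $L_0$ is a square, so by (4) this
commutator subgroup is central in $L_0$.  Thus $L_0$ is nilpotent, and hence cyclic.
Applying (4) once more, we find that every member of $Y$ centralizes $L$.

We can now count $Y$.  First, $Y = -Y$, since $-y$ is an involution fixing the elements
$v - yv$.  Each $y$ induces an automorphism $\bar y$ of $E$, because admissible elements
preserve all normal subgroups of $K$.  If $\bar y' = \bar y$, then $y' = \ell y$ with
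$\ell$ in $L$, so $\ell^2 = 1$ and $y' = \pm y$.  Each $\bar y$ is the square of an element
of 2-power order in $S_4$ or $S_5$.  It is therefore trivial or a double transposition, and
in the latter case it is conjugation by an element $e$ of order four in $E$.

Since $|Y| \ge 3$, some $\bar y'$ is nontrivial.  If another $\bar y$ were trivial, we could
write $y' = e\ell y$ with commuting factors and $\ell$ in $L$.  Squaring would give $\ell^2 =
-1$, which has no solution in $L$.  So every $\bar y$ is a double transposition.  The group
$K$ permutes the three double transpositions of $S_4$, or the fifteen of $S_5$, transitively.
Consequently $|Y| = 6$ in the quaternion case and $|Y| = 30$ in the case of SL(2,5).

Because $|A|$ is odd, $A = \Fix(y) \oplus \Fix(-y)$.  For $y' \ne \pm y$, the subgroup
$\Fix(y')$ meets both summands trivially, so it is no larger than either.  Exchanging $y$ and
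$y'$ shows that all the fixed subgroups have the same order $q$, with $q^2 = |A|$.  Their
nonzero elements partition those of $A$, so
\[
|Y|\,(q-1) = q^2 - 1 .
\]
Thus $q = 5$ in the quaternion case and $q = 29$ in the other.  As $K$ is not abelian, $A$ is
not cyclic, and so $A = \FF_q^2$.

Suppose that $q = 29$.  The image of $x_v$ in $S_5$ has 2-power order and a nontrivial square.
It is therefore a four-cycle, which is an outer automorphism.  It sends an element $g$ of
order five to a conjugate of $g^2$.  But $g$ has eigenvalues $\zeta^{\pm 1}$ for a primitive
fifth root of unity $\zeta$, so $g$ and $g^2$ have different traces.  Conjugation by the
matrix $x_v$ cannot change a trace, and this case is impossible.

Hence $q = 5$.  The quaternion group has only one faithful two-dimensional representation over
$\FF_5$, so we may take $E = Q$, and then $K$ lies in $N$.  The order of $K$ divides $|A| - 1 =
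24$ and is divisible by both eight and three.  Thus $K$ has order 24 and is generated by $Q$
and an element of order three.  That element lies in $H$, since $N/H$ has order four.
Therefore $K = H$ and $F = G$, which completes the proof of Theorem 4.

The absence of an involutory class-inverting automorphism is thus not enough to make a flavor
group a source of CP violation.  Automorphisms of higher order must be examined as well,
although among Frobenius groups with abelian kernel they matter only once.  With its
24-dimensional multiplet, $G$ is a counterexample and not a model of the three known families,
and nothing here determines the observed phase.  We do not know whether 600 is the smallest
possible order, or whether some group forces a class-inverting automorphism to have order eight
or more in its outer automorphism group.  A second question of Chen {\it et al.}, whether a
class-inverting automorphism with an inner square can always be made involutory by composing it
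with an inner one, is also not settled here.
\newpage

\baselineskip=20pt
\centerline{\bf BIBLIOGRAPHY}

\leftline{\underline{Books}:}

\noindent
GORENSTEIN, D. {\it Finite Groups}.  New York: Harper and Row, 1968.
\medskip

\noindent
PASSMAN, D. S. {\it Permutation Groups}.  New York: Benjamin, 1968.
\bigskip

\leftline{\underline{Journal articles and preprints}:}
\medskip

\noindent
BURNSIDE, W. ``On the Outer Isomorphisms of a Group.'' {\it Proceedings of the
London Mathematical Society} (2) 11 (1913) 40--42.
\medskip

\noindent
CHEN, M.-C., FALLBACHER, M., MAHANTHAPPA, K. T., RATZ, M., and TRAUTNER, A.
``CP Violation from Finite Groups.'' {\it Nuclear Physics B} 883 (2014)
267--305; arXiv:1402.0507.
\medskip

\noindent
CHEN, M.-C. and MAHANTHAPPA, K. T. ``Group Theoretical Origin of CP
Violation.'' {\it Physics Letters B} 681 (2009) 444.
\medskip

\noindent
CHEN, M.-C. and RATZ, M. ``Group-Theoretical Origin of CP Violation.''
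arXiv:1903.00792 (2019).
\medskip

\noindent
CHRISTENSON, J. H., CRONIN, J. W., FITCH, V. L., and TURLAY, R. ``Evidence for
the $2\pi$ Decay of the $K_2^0$ Meson.'' {\it Physical Review Letters} 13 (1964)
138--140.
\medskip

\noindent
FERUGLIO, F., HAGEDORN, C., and ZIEGLER, R. ``Lepton Mixing Parameters from
Discrete and CP Symmetries.'' {\it Journal of High Energy Physics} 07 (2013) 027.
\medskip

\noindent
HOLTHAUSEN, M., LINDNER, M., and SCHMIDT, M. A. ``CP and Discrete Flavour
Symmetries.'' {\it Journal of High Energy Physics} 04 (2013) 122.
\medskip

\noindent
IVANOV, I. P. and LALETIN, M. ``Multi-Higgs Models with CP Symmetries of
Increasingly High Order.'' arXiv:1804.03083 (2018).
\medskip

\noindent
IVANOV, I. P. and SILVA, J. P. ``CP-Conserving Multi-Higgs Model with
Irremovable Complex Coefficients.'' {\it Physical Review D} 93 (2016) 095014.
\medskip

\noindent
KOBAYASHI, M. and MASKAWA, T. ``CP Violation in the Renormalizable Theory of
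Weak Interaction.'' {\it Progress of Theoretical Physics} 49 (1973) 652--657.
\medskip

\noindent
PASSMAN, D. S. ``Solvable Half-Transitive Automorphism Groups.'' {\it Journal of
Algebra} 6 (1967) 285--304.
\medskip

\noindent
ROSNER, J. L. ``CP Symmetry Violation.'' arXiv:hep-ph/0109240 (2001).
\medskip

\noindent
SAKHAROV, A. D. ``Violation of CP Invariance, C Asymmetry, and Baryon Asymmetry
of the Universe.'' {\it JETP Letters} 5 (1967) 24--27.
\medskip

\noindent
ZASSENHAUS, H. ``\"Uber endliche Fastk\"orper.'' {\it Abhandlungen aus dem
Mathematischen Seminar der Universit\"at Hamburg} 11 (1935) 187--220.

\end{document}
```

Erratum: the first sentence of the third paragraph ("Chen, Fallbacher, Mahanthappa, Ratz, and Turlay's successors…") is garbled and should read "Physical CP must be distinguished from operations which merely resemble it."
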